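\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\bS}{\mathbf S}
\newcommand{\ul}{{\rm ul}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\epsilon}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\title[Uniform large deviations for NLS with rough noise]{Uniform large deviations for the nonlinear Schr\"odinger equation with rough multiplicative noise, up to the energy-critical power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sample path large deviation principle for the nonlinear Schr\"odinger equation on $\R^d$ with a small real multiplicative noise, white in time. It holds in every dimension and for every power up to and including the energy-critical one. It is uniform over bounded sets of $H^1$, allows blow-up, and covers the endpoint Strichartz norm. The noise need not be bounded or decay at infinity. When $d\le3$, and for homogeneous noises in every dimension, our assumption on the noise is necessary for the first stochastic Picard iterate to exist in $H^1$. When $d\ge5$ it is sharp in the Lebesgue scale. Bounds on the probability of early blow-up follow.
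\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A wave envelope travelling in a nonlinear medium with a rapidly fluctuating random potential is commonly modelled by the stochastic nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{snls}
i\,du=(\Delta u+\lambda|u|^{2\sigma}u)\,dt+\sqrt\eps\,u\circ dW,\qquad u(0)=u_0\in H^1(\R^d).
\end{equation}
Here $\lambda=1$ (focusing) or $\lambda=-1$ (defocusing), $W$ is a real Wiener process correlated in space, and $\circ$ is the Stratonovich product. Without noise the Cauchy problem is locally well posed in $H^1$ for
\begin{equation}\label{range}
0<\sigma<\infty\quad(d\le2),\qquad 0<\sigma\le\tfrac2{d-2}\quad(d\ge3),
\end{equation}
and focusing solutions may blow up, see \cite{Caz}. We call $\sigma=2/(d-2)$ critical and the other powers subcritical. This article concerns the large deviations of \eqref{snls} as $\eps\to0$ in the whole range \eqref{range}.

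The stochastic Cauchy problem in $H^1$ was first solved by de Bouard and Debussche \cite{dBD}, for part of the subcritical range. For smooth, asymptotically flat noises, a rescaling transformation gives the full subcritical range \cite{BRZ} and the defocusing critical case \cite{Zh2}. See also \cite{MR} for the critical equation. Sauerbrey and van Winden \cite{SvW} recently treated all subcritical powers, for bounded noise coefficients with gradient in $L^\nu$, where $\nu\ge\max(2,d)$, and $\nu>2$ if $d=2$. They also allow nonlinear noises, and they leave the critical case open.

Our starting point is the large deviation principle (LDP) of Gautier \cite{G05}. It is set in a space of exploding paths, after Azencott \cite{Az}, and is uniform over compact sets of initial data. It requires a subcritical $\sigma\ge1/2$ and a noise that is Hilbert--Schmidt into a Sobolev space of order greater than one, in addition to the assumptions of \cite{dBD}. When $d\ge3$ its topology contains the Strichartz norms with $p<\frac{2(3d-1)}{3(d-1)}$. In \cite{G08} Gautier obtained uniformity over balls of $H^1$, in the Freidlin--Wentzell form, for the weakly damped equation. There $\sigma<2/d$, so that no blow-up occurs, and the noise takes values in $H^s$ with $s>d/2+1$. Later LDPs include \cite{Zh1}, for variable coefficients and smooth noise, and \cite{FQ,RMM,ZLZ}.

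Theorem \ref{main} below holds in the whole range \eqref{range}, for both signs of $\lambda$, and for all admissible pairs with $p<\infty$. It is uniform over bounded sets even when blow-up occurs. For $d\le3$ it only requires the noise to be Hilbert--Schmidt into $H^1(B(y,1))$ uniformly in $y$, and this cannot be relaxed (Proposition \ref{sharp}). To our knowledge no LDP was known in the critical case, and even local existence is new under this assumption. For $d\ge4$ we do not reach a necessary and sufficient condition on general noises; Remark \ref{open} describes what is left.

Instead of the exponential tail estimates of \cite{G05}, we use Salins' version \cite{Sal} of the variational method of \cite{BDM}. Three points then require work. The first is to multiply solutions by a noise that is neither bounded nor decaying. We derive smoothing estimates in the sense of Kato \cite{K66} from an inequality of Carbery, Iliopoulou and Wang \cite{CIW}, which rests on refined decoupling \cite{GIOW}. The second is to construct solutions. We use Kato's fixed point scheme \cite{K87} and the pointwise in time truncation of \cite{SvW}. We reach the critical power by truncating only the large values of the solution and using the endpoint Strichartz estimate, as in proofs of unconditional uniqueness \cite{Caz,CKSTT}. The third is the stability of the controlled equation, uniformly on bounded sets. At the critical power the theory of Tao and Visan \cite{TV} does not include a large rough potential. We reduce to it by a concentration argument in the spirit of \cite{BG,Ker}, after showing that the potential cannot refocus a concentrated wave.

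Section \ref{s2} introduces the setting and states the results. Section \ref{s3} contains the linear estimates, the construction of solutions and the stability of the skeleton. The LDP is proved in Section \ref{s4} and applied to the blow-up time in Section \ref{s5}.

\section{Notations and preliminaries}\label{s2}

\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and $L^r_tL^p_x(J)$, $L^p_{t,x}(J)$ for Lebesgue spaces on $J\times\R^d$, where $J$ is a time interval. The uniformly local space $L^b_\ul$ has the norm $\sup_y\|f\|_{L^b(B(y,1))}$. We set
\[
N(z)=\lambda|z|^{2\sigma}z,\qquad q=2+\tfrac4d,\qquad 2^*=\tfrac{2d}{d-2}\quad(d\ge3),
\]
and $N'$ is the real differential of $N$. Fix a smooth radial $\varphi$ with values in $[0,1]$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. With $D=-i\nabla$, put $P_{\le M}=\varphi(D/M)$ and $P_M=P_{\le M}-P_{\le M/2}$ for dyadic $M$. Constants $C$ may depend on $d$, $\sigma$ and the noise, and may change from line to line.

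\subsection{Properties of the group}
Let $U(t)=e^{-it\Delta}$. On an interval $J$ with left endpoint $t_0$, let $\Lambda g(t)=\int_{t_0}^tU(t-s)g(s)ds$. A pair $(r(p),p)$ is admissible if $2\le p<\infty$, $r(p)\ge2$ and $2/r(p)=d(1/2-1/p)$. Note that $r(q)=q$. For admissible pairs $(r,p)$ and $(\tilde r,\tilde p)$, the Strichartz estimates \cite{KT} read
\[
\|Uf\|_{L^r_tL^p_x}\le C\|f\|_2,\qquad \|\Lambda g\|_{L^r_tL^p_x}\le C\|g\|_{L^{\tilde r'}_tL^{\tilde p'}_x}.
\]
Let $S^0(J)$ be the space of $u\in C(J;L^2)$ with finite norm
\[
\|u\|_{S^0}=\|u\|_{L^\infty_tL^2_x}+
\begin{cases}\|u\|_{L^2_tL^{2^*}_x},&d\ge3,\\ \sum_{p=3}^\infty c_p\|u\|_{L^{r(p)}_tL^p_x},&d\le2.\end{cases}
\]
The numbers $c_p>0$ decrease fast enough to sum the constants met in Proposition \ref{linear}. This norm dominates every admissible norm. We put $\|u\|_{S^1}=\|u\|_{S^0}+\|\nabla u\|_{S^0}$ and $Y_*=L^1_tL^2_x+L^{q'}_{t,x}$.

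We also use the following case of \cite[Theorem 1.2]{CIW}. If $\hat f$ is supported in $B(0,2)$, $B_R\subset\R^{1+d}$ is a ball of radius $R\ge1$ and $\Omega\ge0$, then for every $\alpha>0$
\begin{equation}\label{CIW}
\iint_{B_R}\Omega\,|U(t)f|^2\,dx\,dt\le C_\alpha R^\alpha\sup_\Theta\Big(\iint_\Theta\Omega^{\frac{d+2}2}\Big)^{\frac2{d+2}}\|f\|_2^2,
\end{equation}
where $\Theta$ runs over the tubes of length $R$ and radius $R^{1/2}$.

\subsection{The noise}
Let $\beta=(\beta_j)$ be independent real Brownian motions for a filtration satisfying the usual conditions. Let $W=\sum_j\beta_j\phi_j$, with real $\phi_j\in H^1_\loc$. In the notation of \cite{G05}, $\phi_j=\Phi e_j$. We view $\phi=(\phi_j)$ as an $\ell^2$-valued function and set
\[
A=|\phi|_{\ell^2},\qquad \Gamma=|\nabla\phi|_{\ell^2},\qquad w=(A^2+\Gamma^2)^{1/2},\qquad b=\max\big(2,\tfrac{d+1}2\big).
\]
Our assumption is
\begin{equation}\tag{H}\label{H}
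w\in\begin{cases}
L^2_\ul,&d\le3,\\
L^b_\ul+L^c\ \text{ for some }c>2,&d=4,\\
L^b_\ul+L^{d/2},&d\ge5.
\end{cases}
\end{equation}
It follows from the assumptions of \cite{G05}, which include $w\in L^\alpha$ for some $\alpha>2d$, and from those of \cite{G08,SvW}. For $d\le3$ it holds whenever $\Phi$ is Hilbert--Schmidt into $H^1$. For a spatially homogeneous noise with spectral measure $\mu$, the function $w^2$ is the constant $\int(1+|\xi|^2)d\mu$, and \eqref{H} says that this is finite.

The first Picard iterate for \eqref{snls} contains the stochastic convolution of $U(t)u_0$. This is an It\^o integral in $H^1$ on $[0,1]$, for every $u_0$, exactly when
\begin{equation}\label{N}
\int_0^1\sum_j\|\phi_jU(t)f\|_{H^1}^2dt<\infty\qquad\text{for all }f\in H^1.
\end{equation}

\begin{prpstn}\label{sharp}
\eqref{H} implies \eqref{N}, and \eqref{N} implies $w\in L^2_\ul$. Hence \eqref{H} and \eqref{N} are equivalent if $d\le3$, or if the noise is homogeneous. If $d=4$, \eqref{N} fails for some noise with $w\in L^2_\ul$. If $d\ge5$ and $2\le c<d/2$, it fails for some noise with $w\in L^c$.
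\end{prpstn}

\subsection{The solution in the space of exploding paths}
On an interval $J$ we define
\[
[u]_0=\|Au\|_{L^2_{t,x}},\qquad [u]_1=[u]_0+[\nabla u]_0+\|\Gamma u\|_{L^2_{t,x}},\qquad \|u\|_{X^k}=\|u\|_{S^k}+[u]_k
\]
for $k=0,1$, and we write $X^k_T=X^k([0,T])$. These are separable Banach spaces. If $w$ is bounded, the norms of $X^k_T$ and $S^k([0,T])$ are equivalent.

Let $\cE$ be the set of paths $u$ defined on an interval $[0,\cT(u))$, $0<\cT(u)\le\infty$, such that $u\in X^1_T$ for all $T<\cT(u)$, and $\|u\|_{X^1_T}\to\infty$ as $T\uparrow\cT(u)$ if $\cT(u)<\infty$. We set $\|u\|_{X^1_t}=\infty$ for $t\ge\cT(u)$. Then $t\mapsto\|u\|_{X^1_t}$ is continuous with values in $[0,\infty]$. For integers $n\ge1$ let
\[
\chi_n^u(t)=\min\{1,(n+1-\|u\|_{X^1_t})_+\},\qquad \pi_nu=(\chi_n^u,\chi^u_nu)\in C([0,n])\times X^1_n,
\]
where the product carries the sum of the norms. We equip $\cE$ with the metric
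\[
\varrho(u,v)=\sum_{n\ge1}2^{-n}\min(1,\|\pi_nu-\pi_nv\|).
\]
It has the following two properties.
\begin{itemize}
\item[(M1)] If $T\le n$, $\|v\|_{X^1_T}\le n$ and $\delta=\|\pi_nu-\pi_nv\|<1$, then $\cT(u)>T$ and $\|u-v\|_{X^1_T}\le(n+2)\delta$.
\item[(M2)] Let $\tau=n\wedge\inf\{t:\|u\|_{X^1_t}\vee\|v\|_{X^1_t}\ge n+2\}$. If $\delta=\|u-v\|_{X^1_\tau}\le1$, then $\|\pi_nu-\pi_nv\|\le(n+4)\delta$.
\end{itemize}
Indeed, in (M1) we have $\chi^v_n=1$ and $\chi_n^u\ge1-\delta$ on $[0,T]$, so $\|u\|_{X^1_T}\le n+1$. In (M2) we have $|\chi_n^u-\chi_n^v|\le\delta$ on $[0,\tau]$, and both cutoffs vanish on $[\tau,n]$ if $\tau<n$.

It follows that $u_j\to u$ in $\cE$ if and only if, for every $T<\cT(u)$, eventually $\cT(u_j)>T$ and $\|u_j-u\|_{X^1_T}\to0$. This is the topology of \cite{G05}, built on stronger norms.

For a control $h\in L^2(\R_+;\ell^2)$ let $V_h=\sum_jh_j\phi_j$. Consider the mild It\^o equation
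\begin{equation}\label{mild}
u=Uu_0-i\Lambda\big(N(u)+V_hu\big)-\frac\eps2\Lambda(A^2u)-i\sqrt\eps\int_0^\cdot U(\cdot-s)u(s)dW(s).
\end{equation}
A solution is an adapted process that satisfies \eqref{mild}, with paths locally in $X^1$, before a positive stopping time.

\begin{prpstn}\label{exist}
Assume \eqref{range} and \eqref{H}. For $u_0\in H^1$, $\eps\in[0,1]$ and deterministic $h$, equation \eqref{mild} has a unique maximal solution. It is a nonanticipating measurable function of $\beta$ with values in $\cE$. If $\sigma$ is subcritical, its $H^1$ norm is unbounded on $[0,\cT)$ when $\cT<\infty$.
\end{prpstn}

The solution for $h=0$ is the solution $u^{\eps,u_0}$ of \eqref{snls}. The solution for $\eps=0$ is the skeleton $\bS(u_0,h)$.

\subsection{The uniform large deviation principle}
Define
\[
I^{u_0}(v)=\inf\big\{\tfrac12\|h\|_{L^2(\R_+;\ell^2)}^2:\ \bS(u_0,h)=v\big\},\qquad \cK^{u_0}(a)=\{I^{u_0}\le a\},
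\]
and let $\mathcal B_a=\{h:\frac12\|h\|^2_{L^2(\R_+;\ell^2)}\le a\}$.

\begin{thrm}\label{main}
Assume \eqref{range} and \eqref{H}, with $d\ge1$ and $\lambda=\pm1$. Each $I^{u_0}$ is a good rate function on $\cE$. For all $a,\delta,\gamma>0$ there is $\eps_0>0$ such that, for all $\eps<\eps_0$ and all $u_0\in H^1$,
\begin{align}
\PP\big(\varrho(u^{\eps,u_0},\cK^{u_0}(\tilde a))\ge\delta\big)&\le e^{-(\tilde a-\gamma)/\eps},&&0\le\tilde a\le a,\label{up}\\
\PP\big(\varrho(u^{\eps,u_0},v)<\delta\big)&\ge e^{-(I^{u_0}(v)+\gamma)/\eps},&&v\in\cK^{u_0}(a).\label{low}
\end{align}
Moreover, if $B\subset H^1$ is compact, $O\subset\cE$ is open and $F\subset\cE$ is closed, then
\begin{align}
\liminf_{\eps\to0}\eps\log\inf_{u_0\in B}\PP(u^{\eps,u_0}\in O)&\ge-\sup_{u_0\in B}\inf_OI^{u_0},\label{dzl}\\
\limsup_{\eps\to0}\eps\log\sup_{u_0\in B}\PP(u^{\eps,u_0}\in F)&\le-\inf_{u_0\in B}\inf_FI^{u_0}.\label{dzu}
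\end{align}
\end{thrm}

The bounds \eqref{dzl} and \eqref{dzu} are those of \cite{G05}. Since $\varrho$ gives little weight to very large paths, the substance of \eqref{up} and \eqref{low} is uniformity over bounded sets of data. No common existence time is assumed. When the skeletons stay bounded, $\varrho$ can be replaced by a norm. For $B\subset H^1$ put
\[
R(B,T,a)=\sup\{\|\bS(u_0,h)\|_{X^1_T}:\ u_0\in B,\ h\in\mathcal B_a\}.
\]

\begin{crllr}\label{norm}
If $R(B,T,a)<\infty$, then \eqref{up} and \eqref{low} hold uniformly over $u_0\in B$ with $\varrho(u,v)$ replaced by $\|u-v\|_{X^1_T}$, taken to be infinite if $\cT(u)\le T$. This applies to all bounded $B$ and all $T,a$ if $w$ is bounded and either $\sigma<2/d$ or $\lambda=-1$, the critical power included.
\end{crllr}

\begin{rmrk}\label{open}
Condition \eqref{N} is necessary for the iteration in $H^1$. We make no claim about weaker notions of solution. For $d\ge4$ we do not know whether \eqref{N} alone implies the theorem. We also leave open the best exponent in the scale $L^b_\ul$, which lies between $d/2$ and $(d+1)/2$, and the case $w\in L^2(\R^4)$.
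\end{rmrk}

\section{The main tools}\label{s3}

\subsection{Weighted estimates for the group}

\begin{lmm}\label{ball}
There is $\theta=\theta(d)\in(0,1/2)$ with the following property. If $w_1\in L^b_\ul$, $|J|\le1$, and $\hat f$ is supported in a ball of radius $M\ge1$ with arbitrary center, then
\[
\|w_1Uf\|_{L^2_{t,x}(J)}\le C M^{1-2\theta}|J|^\theta\|w_1\|_{L^b_\ul}\|f\|_2 .
\]
\end{lmm}

\begin{proof}
We may assume $J\subset[0,1]$ and $\|w_1\|_{L^b_\ul}=1$. Let $k_M(x)=M^d(1+M|x|)^{-d-1}$. The condition on $\hat f$ gives $|Uf|^2\le Ck_M*|Uf|^2$. So we may replace $|w_1|^2$ by $\Omega=k_M*|w_1|^2$. Let $s=(d+2)/2$. Young's inequality, applied to the restrictions of $k_M$ to unit cubes, gives
\begin{equation}\label{young}
\|\Omega\|_\infty\le CM^d,\qquad \|\Omega\|_{L^s_\ul}\le CM^{2d(\frac1b-\frac1{d+2})}.
\end{equation}
A Galilean transformation moves the center of the ball to $0$ and replaces $\Omega$ by a translate depending on time. We claim that, for every $\alpha>0$,
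\begin{equation}\label{claim}
\int_0^1\!\!\int\Omega\,|U(t)P_{\le M}f|^2dx\,dt\le C_\alpha M^{2\alpha}m_\Omega\|f\|_2^2,\qquad m_\Omega=\sup_t\|\Omega(t)\|_{L^s_\ul}.
\end{equation}

First restrict $x$ to a cube of side $M$. The change of variables $(t,x)\mapsto(M^2t,Mx)$ turns the integral into $M^{-2}$ times one of the form \eqref{CIW}, with $R=CM^2$. A tube $\Theta$ is covered by $CM$ cubes of side $M$ in $\R^{1+d}$. On each of them the $s$-th power of the rescaled weight has integral at most $CM^{d+1}m_\Omega^s$. The supremum in \eqref{CIW} is therefore at most $CM^2m_\Omega$, which proves \eqref{claim} on the cube.

Next tile $\R^d$ by cubes $Q_k$ of side $M$, and write $f=\sum_l1_{Q_l}f$. For $|t|\le1$ and $|x|\ge10M$, the kernel of $U(t)P_{\le M}$ is $O(M^d(M|x|)^{-L})$ for every $L$. Hence $f\mapsto1_{Q_k}\Omega^{1/2}UP_{\le M}(1_{Q_l}f)$ has norm at most $C_\alpha M^\alpha m_\Omega^{1/2}(1+|k-l|)^{-d-1}$ from $L^2$ to $L^2_{t,x}$. Schur's test gives \eqref{claim}.

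The number $d/b-d/(d+2)$ equals $\frac16$ for $d=1$, $\frac12$ for $d=2$, and $\frac{d^2+3d}{d^2+3d+2}$ for $d\ge3$. It is always less than $1$. Thus \eqref{young} and \eqref{claim} give the bound $CM^{1-\delta}\|f\|_2$ for some $\delta>0$. The first part of \eqref{young} gives the bound $C|J|^{1/2}M^{d/2}\|f\|_2$. A weighted geometric mean of the two proves the lemma.
\end{proof}

\begin{lmm}\label{split}
Assume \eqref{H}. Then $P_{\le K}\phi\in W^{1,\infty}(\R^d;\ell^2)$ for every dyadic $K\ge1$. For every $\kappa>0$ there are decompositions $w=w_1+w_2$ with $w_i\ge0$, and $\phi-P_{\le K}\phi=\zeta_{1,K}+\zeta_{2,K}$, such that for $|J|\le1$
\begin{align*}
\|w_1Uf\|_{L^2_{t,x}(J)}&\le C_\kappa|J|^\theta\|f\|_{H^{1-\theta}},&\|w_2f\|_2&\le\kappa\|f\|_{W^{1,2^*}},\\
\|\zeta_{1,K}Uf\|_{L^2_{t,x}(J)}&\le C_\kappa K^{-\theta}|J|^\theta\|f\|_2,&\|\zeta_{2,K}\|_d&\le\kappa .
\end{align*}
For $d\le3$ we have $w_2=0$ and $\zeta_{2,K}=0$.
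\end{lmm}

\begin{proof}
The first assertion holds because $w\in L^1_\ul$. For $d\ge4$ write $w=w_1+w_2$ with $0\le w_1\in L^b_\ul$ and $0\le w_2\in L^c$. Here $c=d/2$ if $d\ge5$, and we may assume $2<c\le4$ if $d=4$. Moving a bounded part of $w_2$ into $w_1$, we make $\|w_2\|_c$ as small as we wish. The bound for $w_2$ follows from the H\"older and Sobolev inequalities. The bound for $w_1$ follows from Lemma \ref{ball} by dyadic summation.

Write $\nabla\phi=g_1+g_2$ with $|g_i|\le w_i$. We have $P_M\phi=M^{-1}\eta_M*\nabla\phi$, where $\eta_M=M^d\eta(M\cdot)$ and $\eta$ is a vector-valued Schwartz function with spectrum in $B(0,2)$. Put
\[
\zeta_{i,K}=\sum_{M>K}M^{-1}\eta_M*g_i .
\]
Since $\sum_{M>1}M^{-1}|\eta_M(x)|\le C|x|^{1-d}(1+|x|)^{-2d}$, we get $\|\zeta_{2,K}\|_d\le C\|w_2\|_c$. This is the Hardy--Littlewood--Sobolev inequality if $d\ge5$, and Young's inequality if $d=4$.

For fixed $M$, split $f=\sum_Qf_Q$ according to a tiling of frequency space by cubes $Q$ of side $M$. The spectra of the functions $(\eta_M*g_1)U(t)f_Q$ have bounded overlap. Minkowski's inequality and Lemma \ref{ball}, applied to the translates of $w_1$, give
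\[
\|(\eta_M*g_1)Uf\|_{L^2_{t,x}}^2\le C\sum_Q\|(|\eta_M|*w_1)Uf_Q\|_{L^2_{t,x}}^2\le C_\kappa M^{2-4\theta}|J|^{2\theta}\|f\|_2^2 .
\]
Summing over $M>K$ bounds $\zeta_{1,K}$.
\end{proof}

\subsection{Deterministic and stochastic convolutions}
From now on \eqref{range} and \eqref{H} are in force. Let $Y^0(J)$ be the sum of the spaces $L^{r(p)'}_tL^{p'}_x$, for $p\in\{2,q,2\sigma+2\}$, and of $\{Ag:g\in L^2_{t,x}\}$, with its natural norm. Let $\|g\|_{Y^1}=\|g\|_{Y^0}+\|\nabla g\|_{Y^0}$. The Cauchy--Schwarz inequality in $\ell^2$ gives $|\nabla(A^2u)|\le A(A|\nabla u|+2\Gamma|u|)$ and, for $k=0,1$,
\begin{equation}\label{noise}
\|A^2u\|_{Y^k}+\|\phi u\|_{L^2(J;\ell^2(H^k))}\le C[u]_k,\qquad \|V_hu\|_{L^1(J;H^k)}\le C\|h\|_{L^2(J;\ell^2)}[u]_k .
\end{equation}

\begin{prpstn}\label{linear}
There is a positive function $\omega$, with $\omega(T)\to0$ as $T\to0$, such that the following holds for $J=[t_0,t_0+T]$, $T\le1$ and $k=0,1$. Put $|\!|\!|u|\!|\!|_k=\|u\|_{S^k(J)}+\omega(T)^{-1}[u]_k$. Then
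\begin{gather}
|\!|\!|Uf+\Lambda g|\!|\!|_k\le C(\|f\|_{H^k}+\|g\|_{Y^k}),\label{det}\\
\E\,\Big|\!\Big|\!\Big|\sum_j\int_{t_0}^\cdot U(\cdot-s)g_j(s)d\beta_j(s)\Big|\!\Big|\!\Big|_k^2\le C\,\E\|(g_j)\|^2_{L^2(J;\ell^2(H^k))}\label{sto}
\end{gather}
for progressively measurable $(g_j)$. Moreover there is a function $\omega_1$, with $\omega_1(K)\to0$ as $K\to\infty$, such that
\begin{equation}\label{extra}
\begin{aligned}
\|(\phi-P_{\le K}\phi)\Lambda g\|_{L^2_{t,x}}&\le\omega_1(K)\|g\|_{Y_*},\\
\|\Gamma\Lambda g\|_{L^2_{t,x}}&\le CK\|g\|_{Y_*}+\omega_1(K)\|\nabla g\|_{Y_*}.
\end{aligned}
\end{equation}
\end{prpstn}

By subdivision, \eqref{extra} and the resulting bounds in $X^k$ hold on any bounded interval, with constants depending on its length.

\begin{proof}
Fix $\kappa$. By Lemma \ref{split}, $A\le A_1+A_2$, where $A_1=|P_{\le1}\phi|+|\zeta_{1,1}|$ and $A_2=|\zeta_{2,1}|$. Let $[u]_k'$ be $[u]_k$ with $A,\Gamma$ replaced by $A_1,w_1$. Then
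\begin{equation}\label{prime}
[u]_k\le[u]_k'+C\kappa\|u\|_{S^k},\qquad [Uf]_k'\le C_\kappa|J'|^\theta\|f\|_{H^k}\quad\text{on every }J'\subset J.
\end{equation}
We will obtain $[\,\cdot\,]_k\le C(C_\kappa T^\theta+\kappa)$ times the right-hand sides. We then take $\omega(T)=\inf_\kappa(C_\kappa T^\theta+\kappa)$, with $C_\kappa\ge1$. For $Uf$ this bound follows from \eqref{prime}.

To treat a source $Ag$, use the decomposition with $\kappa=1$ and write $Ag=A_1g_1+A_2g_2$ with $|g_i|\le|g|$. The second term lies in $L^2_tL^{(2^*)'}_x$, so the endpoint Strichartz estimate applies to it. For the first, duality gives
\begin{equation}\label{dual}
\Big\|\int_{J'}U(-s)A_1g_1\,ds\Big\|_2\le C|J'|^\theta\|g\|_{L^2_{t,x}(J')}.
\end{equation}
In particular $\|\int_{J'}U(-s)g\,ds\|_{H^k}\le C\|g\|_{Y^k(J')}$ for every $g\in Y^k$, and this yields the bound in $C(J;H^k)$.

Up to a null set, $\{(s,t)\in J^2:s<t\}$ is the disjoint union of the squares $J_-\times J_+$, where $J_-$ and $J_+$ are the two halves of a dyadic subinterval of $J$. Thus, for almost every $t$,
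\[
\Lambda g(t)=\sum_{l\ge1}\ \sum_{|J_\pm|=2^{-l}T}1_{J_+}(t)\,U(t)\int_{J_-}U(-s)g(s)ds .
\]
The time exponents in $Y^k$ are at most $2$. Hence for each $l$ we have $\sum\|g\|^2_{Y^k(J_-)}\le C\|g\|_{Y^k(J)}^2$. By \eqref{prime}, the $l$-th term has $[\,\cdot\,]_k'$ at most $C_\kappa(2^{-l}T)^\theta\|g\|_{Y^k}$. For a source $A_1g_1$, \eqref{dual} bounds each admissible norm of the $l$-th term by $C(2^{-l}T)^\theta\|g\|_{L^2_{t,x}}$, because $r(p)\ge2$. Both series converge, and \eqref{det} follows.

For \eqref{sto} we argue as in \cite{BM}. The bound in $C(J;H^k)$ is Doob's inequality. Let $E$ be $L^{r(p)}_tL^p_x(J)$ with $p>2$, or a weighted $L^2_{t,x}(J)$. The convolution is the $E$-valued It\^o integral of the functions $1_{\{t>s\}}U(t-s)g_j(s)$. Since $E$ has martingale type $2$, its second moment is at most $C\,\E\int_J\sum_j\|U(\cdot-s)g_j(s)\|_E^2ds$. We conclude by the estimates for $Uf$, applied also to the gradient.

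Finally, Lemma \ref{split} with $\kappa$ arbitrarily small gives
\[
\|(\phi-P_{\le K}\phi)Uf\|_{L^2_{t,x}}\le o(1)\|f\|_2,\qquad \|\Gamma U(1-P_{\le K})f\|_{L^2_{t,x}}\le o(1)\|\nabla f\|_2
\]
as $K\to\infty$. It also gives $\|\Gamma UP_{\le K}f\|_{L^2_{t,x}}\le CK\|f\|_2$. The time exponents in $Y_*$ are less than $2$, so the Christ--Kiselev lemma \cite{CK} turns these bounds into \eqref{extra}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
By \eqref{noise} and \eqref{det}, \eqref{H} implies \eqref{N}. Assume \eqref{N}. By the closed graph theorem the integral in \eqref{N} is at most $C\|f\|_{H^1}^2$. If $f$ is a fixed Gaussian translated to $y$, then $1/U(t)f$ is bounded in $W^{1,\infty}(B(y,1))$, uniformly in $y$ and $t\in[0,1]$. Hence $\sum_j\|\phi_j\|^2_{H^1(B(y,1))}\le C$.

Let $d\ge5$ and $2\le c<d/2$. Take the single function $\phi_1=|x|^{-\alpha}\varphi(x)$ with $1<\alpha<d/c-1$, so that $w\in L^c$. For a Gaussian $g$, the functions $M^{d/2-1}g(M\cdot)$, $M\ge1$, are bounded in $H^1$. By scaling, the region $t<M^{-2}$, $|x|<M^{-1}$ contributes a positive multiple of $M^{2\alpha-2}$ to \eqref{N}, which is unbounded.

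Let $d=4$. For odd $n$, the number of $k\in\mathbb Z^4$ with $|k|^2=n$ is $r_4(n)=8\sum_{l|n}l$. So there are $n_j$ with $r_4(n_j)\ge8^jn_j$. Let $\phi_j$ be the $2\pi\mathbb Z^4$-periodization of $2^{-j}\sqrt{n_j}\,\varphi(2\sqrt{n_j}\,x)$. Then $w\in L^2_\ul$. The function $e_j=\sum_{|k|^2=n_j}\cos(k\cdot x)$ is at least $r_4(n_j)/2$ on the support of $\phi_j$. By Sobolev's inequality on the torus,
\[
\|\phi_je_j\|^2_{H^1(\mathbb T^4)}\ge C^{-1}4^{-j}r_4(n_j)^2,\qquad\text{while}\qquad\|e_j\|^2_{H^1(\mathbb T^4)}\le Cn_jr_4(n_j).
\]
For $f_L=L^{-2}\varphi(\cdot/L)e_j$ we have $\|U(t)f_L-e^{in_jt}f_L\|_{H^1}\to0$ as $L\to\infty$, uniformly on $[0,1]$. Thus \eqref{N} would give $\|\phi_je_j\|_{H^1(\mathbb T^4)}\le C\|e_j\|_{H^1(\mathbb T^4)}$ for all $j$, which is false.
\end{proof}

\subsection{Construction of the solutions}
Put $\nu=2\max(\sigma,2/d)$ and $m=\nu(d+2)/2$. Then $m\ge q$. For $d\ge3$ we have $m\le\frac{2(d+2)}{d-2}$, with equality only at the critical power. By Sobolev's inequality, $\|u\|_{L^m_{t,x}}\le C\|u\|_{S^1}$ on bounded intervals. Since $|N'(z)|\le C(1+|z|^\nu)$ and $1/q'=\nu/m+1/q$,
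\begin{equation}\label{n1}
\|N'(u)v\|_{Y_*(J)}\le C\big(|J|+\|u\|_{L^m_{t,x}(J)}^\nu\big)\|v\|_{S^0(J)}.
\end{equation}
For every $\kappa>0$ we also have $|N'(z)-N'(\tilde z)|\le\kappa(1+|\tilde z|^\nu)+C_\kappa|z-\tilde z|^\nu$. Indeed, this follows from homogeneity and continuity when $|z-\tilde z|$ is small relative to $1+|\tilde z|$, and from the growth bound otherwise. Therefore, if $\tau\le T$ and $\|\tilde u\|_{X^1_\tau}\le R$,
\begin{equation}\label{n2}
\|(N'(u)-N'(\tilde u))\nabla\tilde u\|_{Y_*([0,\tau])}\le C_{T,R}\big(\kappa+C_\kappa\|u-\tilde u\|^\nu_{L^m_{t,x}}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{exist}]
\textbf{Step 1: Truncation.} Let $p=2\sigma+2$, so that $(r(p),p)$ is admissible. Let $\vartheta:\R_+\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For integers $L\ge1$ put
\[
N_1(z)=\vartheta(|z|/2L)N(z),\qquad N_2=N-N_1,\qquad g_L(z)=(|z|-L)_+ .
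\]
The function $N_1$ is Lipschitz, and $g_L$ is convex and $1$-Lipschitz. We have $|N_2|\le Cg_L^{2\sigma+1}$ and $|N_2'|\le Cg_L^{2\sigma}$, with $C$ independent of $L$. For $\eta>0$ define, on $L^p(\R^d)$,
\[
\tilde N_2(u)=\vartheta_uN_2(u),\qquad\vartheta_u=\vartheta(\|g_L(u)\|_p/\eta).
\]
Then
\begin{equation}\label{lip}
\|\tilde N_2(u)-\tilde N_2(v)\|_{p'}\le C\eta^{2\sigma}\|u-v\|_p,\qquad\|\nabla\tilde N_2(u)\|_{p'}\le C\eta^{2\sigma}\|\nabla u\|_p .
\end{equation}
The second bound is H\"older's inequality. For the first we may assume $\|g_L(u)\|_p\le2\eta$, and we write the difference as $(\vartheta_u-\vartheta_v)N_2(u)+\vartheta_v(N_2(u)-N_2(v))$. The first term has norm at most $C\eta^{-1}\|u-v\|_p\,\eta^{2\sigma+1}$. The second vanishes unless $\|g_L(v)\|_p\le2\eta$, and is pointwise at most $C(g_L(u)+g_L(v))^{2\sigma}|u-v|$.

\textbf{Step 2: The truncated equation.} Let $\mathfrak F(u)$ be the right-hand side of \eqref{mild} on $[0,T]$, $T\le1$, with $N$ replaced by $N_1+\tilde N_2$. Let $\|\cdot\|_{(k)}$ denote $(\E|\!|\!|\cdot|\!|\!|_k^2)^{1/2}$. Since $r(p)'\le r(p)$, the bounds \eqref{noise}, \eqref{det}, \eqref{sto} and \eqref{lip} give
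\[
\|\mathfrak Fu-\mathfrak Fv\|_{(0)}\le\mu\|u-v\|_{(0)},\qquad\|\mathfrak Fu\|_{(1)}\le C\|u_0\|_{H^1}+\mu\|u\|_{(1)},
\]
where
\[
\mu=C\big(\eta^{2\sigma}+C_LT+(1+\|h\|_{L^2})\,\omega(T)\big).
\]
Fix $\eta$, independently of $L$, and then $T=T(L,h)$, so that $\mu\le1/2$. The Picard iterates converge for $\|\cdot\|_{(0)}$ and are bounded for $\|\cdot\|_{(1)}$. By weak lower semicontinuity and Fatou's lemma, their limit has finite norm $\|\cdot\|_{(1)}$. It is a fixed point, hence is continuous in $H^1$ by Proposition \ref{linear}.

As $T$ does not depend on $u_0$, we can restart with square integrable random data. This gives a global solution $u^L$, which is a nonanticipating function of $\beta$. The contraction estimate, with the integrands stopped, gives uniqueness on stochastic intervals.

\textbf{Step 3: Removal of the truncation.} Let $\tau_L=\inf\{t:\|g_L(u^L(t))\|_p\ge\eta\}$. It is positive for large $L$. Before $\tau_L$ the process $u^L$ solves \eqref{mild}. It also solves the truncated equations with $L'>L$, because $g_{L'}\le g_L$. Hence $\tau_L$ increases to a stopping time $\cT>0$, and the $u^L$ define a solution $u$ on $[0,\cT)$. By the same argument, any other solution agrees with $u$ on their common interval.

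Consider the event where $\cT<\infty$ and $\sup_{t<\cT}\|u\|_{X^1_t}<\infty$. On it, by \eqref{noise} and \eqref{n1}, the drift terms belong to $Y^1([0,\cT])$ and the martingale $\int U(-s)u\,dW$ has finite quadratic variation in $H^1$. So $u(t)$ almost surely converges in $H^1$ as $t\uparrow\cT$, and the range of $u$ is precompact in $L^p$. Then $\sup_{t<\cT}\|g_L(u(t))\|_p\to0$ as $L\to\infty$, contradicting $\tau_L\le\cT<\infty$. Thus $u\in\cE$ almost surely, and $u$ is maximal. If $\sigma$ is subcritical, $\|g_L(f)\|_p\to0$ uniformly on bounded sets of $H^1$, which gives the last assertion.
\end{proof}

\subsection{Stability of the skeleton}
The next lemma says that a Lipschitz potential cannot refocus a wave issued from a very small ball.

\begin{lmm}\label{refocus}
Let $V_n$ be real and bounded in $L^2(0,T;W^{1,\infty})$, let $M_n\to\infty$, and let $\psi$ be a Schwartz function. If $i\partial_t\psi_n=\Delta\psi_n+V_n\psi_n$ and $\psi_n(0)=M_n^{d/2}\psi(M_n\cdot)$, then
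\[
\lim_{L\to\infty}\limsup_{n\to\infty}\|\psi_n\|_{L^q_{t,x}([LM_n^{-2},T])}=0 .
\]
\end{lmm}

\begin{proof}
The $L^2$ norm is conserved. For $0<\eta<T$, the Strichartz estimates give
\[
\|\psi_n\|_{L^q_{t,x}([LM_n^{-2},\eta])}\le\|U\psi\|_{L^q_{t,x}([L,\infty))}+C\eta^{1/2}.
\]
It is thus enough to show that $\|\psi_n(t)\|_q\to0$ uniformly on $[\eta,T]$. Below, $C$ may depend on $\eta$.

The operator $\mathcal J=x+2tD$ commutes with $i\partial_t-\Delta$, and $[\mathcal J,V_n]=-2it\nabla V_n$. Hence $\|\mathcal J\psi_n(t)\|_2\le C$, and $f=e^{i|x|^2/4t}\psi_n(t)$ is bounded in $H^1$. Summing the Gagliardo--Nirenberg inequality over unit balls, as in \cite{Li}, we get
\[
\|f\|_q^q\le C\sup_y\|f\|_{L^2(B(y,1))}^{4/d}\|f\|_{H^1}^2 .
\]
It remains to bound the mass in $B(y,1)$. Fix $t$ and $y$, and put $\chi=\varphi(\cdot-y)$, $\xi_0=-y/2t$ and $\Pi=\varphi((D-\xi_0)/\rho)$ with $\rho\ge1$. Since $2t(D-\xi_0)=\mathcal J-(x-y)$, we have $\|(D-\xi_0)(\chi\psi_n(t))\|_2\le C$. So $\|(1-\Pi)(\chi\psi_n(t))\|_2\le C/\rho$. The commutator of $\Pi$ with a Lipschitz function $g$ has norm at most $C\|\nabla g\|_\infty/\rho$ on $L^2$. Using this for $g=\chi$, and then for $g=V_n$ in the equation for $\Pi\psi_n$, we find
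\[
\|\chi\psi_n(t)\|_2\le\|\Pi\psi_n(t)\|_2+\frac C\rho\le\|\Pi\psi_n(0)\|_2+\frac C\rho\le C\Big(\frac\rho{M_n}\Big)^{d/2}+\frac C\rho .
\]
Take $\rho=M_n^{1/2}$.
\end{proof}

At the critical power we use the following form of \cite[Theorem 1.3]{TV}; see also \cite[Theorem 3.8]{KV}. It is obtained by comparing both functions with one exact solution.

\smallskip
\noindent(TV) \emph{For $R,\delta>0$ there is $\eta>0$ with the following property. Let $J=[t_0,t_1]$, and let $v,\tilde v\in C(J;\dot H^1)$ have norms at most $R$ in $L^\infty_t\dot H^1_x$ and in $L^m_{t,x}$. Suppose that they are mild solutions of $i\partial_tv=\Delta v+N(v)+e$, with errors $e$ and $\tilde e$ respectively, and that}
\[
\|v(t_0)-\tilde v(t_0)\|_{\dot H^1}+\|\nabla e\|_{Y_*}+\|\nabla\tilde e\|_{Y_*}\le\eta .
\]
\emph{Then $\|v-\tilde v\|_{L^m_{t,x}}\le\delta$.}

\begin{prpstn}\label{stab}
For all $T,R,a,\delta>0$ there is $\eta>0$ with the following property. Let $\tau\le T$, $h\in\mathcal B_a$ and $u_0\in H^1$. Let $u$ and $\tilde u$ have norms at most $R$ in $X^1_\tau$ and satisfy
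\[
u=Uu_0-i\Lambda(N(u)+V_hu)+z,\qquad\tilde u=Uu_0-i\Lambda(N(\tilde u)+V_h\tilde u).
\]
If $\|z\|_{X^1_\tau}\le\eta$, then $\|u-\tilde u\|_{X^1_\tau}\le\delta$.
\end{prpstn}

\begin{proof}
Constants may now depend on $T,R,a$.

\textbf{Step 1: Reduction to the $L^m$ norm.} Given $\kappa_0>0$, choose times $0=t_0<t_1<\dots<t_\ell=\tau$, with $\ell$ bounded in terms of $T,R,a,\kappa_0$, such that on each piece $J$
\[
|J|+\|u\|^\nu_{L^m_{t,x}(J)}+\|\tilde u\|^\nu_{L^m_{t,x}(J)}+\|h\|_{L^2(J;\ell^2)}\le\kappa_0 .
\]
Let $\mathcal R$ be the left-hand side of \eqref{n2}. By \eqref{noise}, \eqref{det} and \eqref{n1}, for $k=0,1$,
\[
\|u-\tilde u\|_{X^k_{t_j}}\le\|z\|_{X^k_\tau}+Ck\mathcal R+C\kappa_0\sum_{1\le i\le j}\|u-\tilde u\|_{X^k_{t_i}} .
\]
Take $C\kappa_0\le1/2$. Induction on $j$ and \eqref{n2} give, for every $\kappa>0$,
\begin{equation}\label{step1}
\begin{aligned}
\|u-\tilde u\|_{X^0_\tau}&\le C\|z\|_{X^0_\tau},\\
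\|u-\tilde u\|_{X^1_\tau}&\le C\|z\|_{X^1_\tau}+C\kappa+C_\kappa\|u-\tilde u\|_{L^m_{t,x}([0,\tau])}^\nu .
\end{aligned}
\end{equation}

Now consider sequences $\tau_n,h_n,u_{0,n},u_n,\tilde u_n,z_n$ as in the statement, with $\|z_n\|_{X^1_{\tau_n}}\to0$. Put
\[
V_n=V_{h_n},\qquad v_n=u_n-z_n,\qquad y_n=v_n-\tilde u_n .
\]
By \eqref{step1}, $y_n\to0$ in $X^0_{\tau_n}$, and it suffices to show that $y_n\to0$ in $L^m_{t,x}$. If $\sigma$ is subcritical, $y_n$ is bounded in $L^{m_1}_{t,x}$ for some $m_1>m$, and tends to $0$ in $L^q_{t,x}$. Interpolation concludes. From now on $\sigma$ is critical, and we suppose that $\|y_n\|_{L^m_{t,x}}$ stays away from $0$ along a subsequence.

\textbf{Step 2: A point of concentration.} The functions $v_n$ and $\tilde u_n$ solve the equation in (TV), with errors
\[
e_n=V_nu_n+N(u_n)-N(v_n),\qquad \tilde e_n=V_n\tilde u_n .
\]
For any intervals $J_n\subset[0,\tau_n]$ with $|J_n|\to0$, we have
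\begin{equation}\label{err}
\|\nabla e_n\|_{Y_*(J_n)}+\|\nabla\tilde e_n\|_{Y_*(J_n)}\to0 .
\end{equation}
Indeed, \eqref{n1} and \eqref{n2} handle $N(u_n)-N(v_n)$. On $J_n$, \eqref{det} gives $[v_n]_1+[\tilde u_n]_1\le C\omega(|J_n|)$, so \eqref{noise} handles the potential.

By Sobolev's inequality and the bound in $S^1$, $y_n$ is bounded in $L^r_tL^s_x$, where $r$ is slightly less than $m$ and $2/r+d/s=d/2-1$. The space $L^m_{t,x}$ interpolates between this space and $L^\infty_tL^{2^*}_x$. So $\|y_n\|_{L^\infty_tL^{2^*}_x}$ stays away from $0$. We use the refined Sobolev inequality \cite{GMO}
\[
\|f\|_{2^*}\le C\|\nabla f\|_2^{1-2/d}\big(\sup_MM^{1-d/2}\|P_Mf\|_\infty\big)^{2/d}.
\]
It provides $c_0>0$, $t_n\le\tau_n$, $x_n\in\R^d$ and dyadic $M_n$ with
\begin{equation}\label{bubble}
M_n^{1-d/2}|P_{M_n}y_n(t_n,x_n)|\ge c_0 .
\end{equation}
The left-hand side is at most $CM_n\|y_n(t_n)\|_2$, so $M_n\to\infty$. It is also at most $C\|\nabla y_n(t_n)\|_2$. If $t_n\to0$ along a subsequence, then \eqref{err}, (TV) and \eqref{step1} on $[0,t_n]$ would give $\|y_n(t_n)\|_{H^1}\to0$. Hence $\liminf t_n>0$.

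\textbf{Step 3: The limit equation.} Define
\[
v_n^*(s,x)=M_n^{1-d/2}v_n(t_n+sM_n^{-2},x_n+xM_n^{-1}),\qquad -M_n^2t_n\le s\le0,
\]
and define $\tilde u_n^*$ in the same way. These functions are bounded in $L^\infty_t\dot H^1_x\cap L^m_{t,x}$, and their gradients are bounded in $L^q_{t,x}$. By \eqref{err}, the gradients of the rescaled errors tend to $0$ in $Y_*([-L,0])$ for every $L$. Duhamel's formula shows that $s\mapsto\langle U(-s)\nabla v_n^*(s),f\rangle$ is equicontinuous on $[-L,0]$ for each $f\in L^2$, and likewise for $\tilde u_n^*$.

Along a subsequence, therefore, $v_n^*(s)\rightharpoonup v(s)$ and $\tilde u_n^*(s)\rightharpoonup\tilde v(s)$ weakly in $\dot H^1$ for every $s\le0$. By Rellich's theorem the convergence is strong in $L^2_\loc$ in space and time. So the nonlinear terms converge in $L^1_\loc$. The limits solve $i\partial_sv=\Delta v+N(v)$ on $(-\infty,0]$ and inherit the three bounds above. In particular $\nabla N(v)$ and $\nabla N(\tilde v)$ belong to $L^{q'}_{t,x}((-\infty,0])$. By the Strichartz estimates, $v$ and $\tilde v$ are mild solutions, continuous in $\dot H^1$, and the limit
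\[
Z=\lim_{s\to-\infty}U(-s)\nabla(v-\tilde v)(s)
\]
exists in $L^2$. By \eqref{bubble}, $v(0)\ne\tilde v(0)$.

We show in Step 4 that $Z=0$. Then $\|v(s)-\tilde v(s)\|_{\dot H^1}\to0$ as $s\to-\infty$. Applying (TV) on $[s,0]$ and letting $s\to-\infty$ gives $v=\tilde v$, a contradiction.

\textbf{Step 4: The limits have the same asymptotic state.} We have $y_n=-i\Lambda f_n$, where
\[
f_n=N(u_n)-N(\tilde u_n)+V_n(u_n-\tilde u_n).
\]
By \eqref{noise}, \eqref{n1} and \eqref{step1}, $\|f_n\|_{Y_*}\to0$ and $\|\nabla f_n\|_{Y_*}\le C$. Hence \eqref{extra} gives
\[
\|\Gamma y_n\|_{L^2_{t,x}}\to0,\qquad\|(\phi-P_{\le K}\phi)\nabla y_n\|_{L^2_{t,x}}\le C\omega_1(K).
\]
Fix $K$ and put $V_n^K=P_{\le K}V_n$. This sequence is bounded in $L^2_tW^{1,\infty}_x$ by Lemma \ref{split}. Let $\partial$ be a first order spatial derivative. Then $\partial y_n(0)=0$ and
\[
(i\partial_t-\Delta-V_n^K)\partial y_n=\partial\big(N(u_n)-N(\tilde u_n)\big)+r_n,
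\]
where $r_n=(V_n-V_n^K)\partial y_n+y_n\partial V_n+\partial(V_nz_n)$. The first source is bounded in $L^{q'}_{t,x}$. The second satisfies $\limsup_n\|r_n\|_{L^1_tL^2_x}\le C\omega_1(K)$.

For a Schwartz function $\psi$, let $\psi_n$ solve $i\partial_t\psi_n=\Delta\psi_n+V_n^K\psi_n$ on $[0,t_n]$, with $\psi_n(t_n)=M_n^{d/2}\psi(M_n(\cdot-x_n))$. Put $t_n'=t_n-LM_n^{-2}$. Since $V_n^K$ is real, duality gives
\[
|\langle\partial y_n(t_n'),\psi_n(t_n')\rangle|\le C\|\psi_n\|_{L^q_{t,x}([0,t_n'])}+\|r_n\|_{L^1_tL^2_x}\|\psi\|_2 .
\]
The function $\psi_n(t_n')$ differs from $U(-LM_n^{-2})\psi_n(t_n)$ by $o(1)$ in $L^2$. After rescaling, the left-hand side thus converges to $|\langle\partial(v-\tilde v)(-L),U(-L)\psi\rangle|$. Let $n\to\infty$ and then $L\to\infty$, and apply Lemma \ref{refocus} to $\overline{\psi_n}(t_n-t,x_n+x)$. We obtain $|\langle Z,\psi\rangle|\le C\omega_1(K)\|\psi\|_2$, with $C$ independent of $K$. Letting $K\to\infty$ gives $Z=0$.
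\end{proof}

\subsection{Continuity of the skeleton}
We give $\mathcal B_a$ the weak topology, for which it is compact and metrizable.

\begin{prpstn}\label{cont}
The map $\bS:H^1\times\mathcal B_a\to\cE$ is continuous.
\end{prpstn}

\begin{proof}
Let $u_{0,n}\to u_0$ and $h_n\rightharpoonup h$. Let $u=\bS(u_0,h)$ and $T<\cT(u)$. Then $u$ solves the first equation of Proposition \ref{stab}, with data $(u_{0,n},h_n)$ and with
\[
z_n=U(u_0-u_{0,n})-i\Lambda(V_{h-h_n}u).
\]
We claim that $z_n\to0$ in $X^1_T$. For $g\in L^2(0,T;\ell^2(H^1))$, consider the operator $h\mapsto\Lambda(\sum_jh_jg_j)$ from $L^2(0,T;\ell^2)$ to $X^1_T$. By \eqref{det} its norm is at most $C\|g\|$. If $g$ has a single nonzero component $g_j=1_J(t)U(t)f$, the operator is
\[
h\mapsto U(t)f\int_0^t1_J(s)h_j(s)ds,
\]
which is compact by Ascoli's theorem. Such $g$ span a dense subspace, so the operator is compact for every $g$. Taking $g=\phi u$ proves the claim.

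Let $\tau_n=T\wedge\inf\{t:\|\bS(u_{0,n},h_n)\|_{X^1_t}\ge\|u\|_{X^1_T}+1\}$. By Proposition \ref{stab}, $\|u-\bS(u_{0,n},h_n)\|_{X^1_{\tau_n}}\to0$. This forces $\tau_n=T$ for large $n$, and the result follows.
\end{proof}

Consequently the infimum defining $I^{u_0}$ is attained when finite, and $\cK^{u_0}(a)=\bS(u_0,\mathcal B_a)$ is compact. So $I^{u_0}$ is a good rate function.

\section{Proof of the uniform large deviation principle}\label{s4}

\subsection{Convergence of the controlled equation}
Let $\mathcal P_a$ be the set of progressively measurable controls that lie in $\mathcal B_a$ almost surely. For $h\in\mathcal P_a$, let $u^{\eps,u_0,h}$ be the function $u^{\eps,u_0}$ of Proposition \ref{exist} evaluated at $\beta+\eps^{-1/2}\int_0^\cdot h$. By Girsanov's theorem it is well defined, and it solves \eqref{mild} with the random control $h$.

\begin{prpstn}\label{conv}
For every $n\ge1$ and $a,\delta>0$,
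\[
\lim_{\eps\to0}\ \sup_{u_0\in H^1}\ \sup_{h\in\mathcal P_a}\PP\big(\|\pi_nu^{\eps,u_0,h}-\pi_n\bS(u_0,h)\|>\delta\big)=0 .
\]
\end{prpstn}

\begin{proof}
Write $u=u^{\eps,u_0,h}$ and $\tilde u=\bS(u_0,h)$. If $\|u_0\|_2+\|\nabla u_0\|_2\ge n+2$, then $\pi_nu=\pi_n\tilde u=0$. Otherwise let $\tau'=n\wedge\inf\{t:\|u\|_{X^1_t}\ge n+2\}$ and
\[
z=-\frac\eps2\Lambda(1_{[0,\tau']}A^2u)-i\sqrt\eps\int_0^\cdot U(\cdot-s)1_{[0,\tau']}(s)u(s)dW(s).
\]
By \eqref{noise} and Proposition \ref{linear}, $\E\|z\|_{X^1_n}^2\le C_n\eps$, with $C_n$ independent of $u_0$ and $h$.

Let $\tau\le\tau'$ be the time defined in (M2) for $u$ and $\tilde u$. Apply Proposition \ref{stab} pathwise on $[0,\tau]$, with $T=n$ and $R=n+2$, and then use (M2). We obtain $\eta=\eta(n,a,\delta)>0$ such that $\|z\|_{X^1_n}\le\eta$ implies $\|\pi_nu-\pi_n\tilde u\|\le\delta$. The probability in the statement is thus at most $C_n\eps/\eta^2$.
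\end{proof}

\subsection{End of the proof}
We use the following criterion of Salins \cite[Section 2]{Sal}. Let $(E,d_E)$ be a Polish space and $T<\infty$. Let $\mathcal G^\eps_x:C([0,T];\R^{\mathbb N})\to E$ be measurable, for $\eps\ge0$ and $x$ in an arbitrary set. Suppose that for all $a,\delta>0$
\[
\lim_{\eps\to0}\sup_x\sup_{h\in\mathcal P_a}\PP\Big(d_E\Big(\mathcal G_x^\eps\big(\sqrt\eps\beta+\textstyle\int_0^\cdot h\big),\mathcal G_x^0\big(\int_0^\cdot h\big)\Big)>\delta\Big)=0 .
\]
Then $\mathcal G_x^\eps(\sqrt\eps\beta)$ satisfies \eqref{up} and \eqref{low} in $E$, uniformly in $x$, with the rate function $v\mapsto\inf\{\frac12\|h\|^2_{L^2(0,T;\ell^2)}:\mathcal G^0_x(\int_0^\cdot h)=v\}$.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $n$ with $2^{-n}<\delta/2$, and let $\Pi_n=(\pi_1,\dots,\pi_n)$. This map takes values in a separable Banach space, which we equip with the distance given by the first $n$ terms of $\varrho$. The variable $\Pi_nu^{\eps,u_0}$ depends only on $\beta|_{[0,n]}$. The map $\int_0^\cdot h\mapsto\Pi_n\bS(u_0,h)$, extended by $0$ to the other paths, is measurable by Proposition \ref{cont}. Proposition \ref{conv} is the hypothesis of the criterion, with $x=u_0$.

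By Proposition \ref{cont}, the resulting rate function has the level sets $\Pi_n\cK^{u_0}(\tilde a)$. In particular its value at $\Pi_nv$ is at most $I^{u_0}(v)$. The remaining terms of $\varrho$ sum to less than $\delta/2$. So the two bounds for $\Pi_nu^{\eps,u_0}$, with $\delta/2$ in place of $\delta$, give \eqref{up} and \eqref{low}.

Let $0\le a<\inf_{u_0\in B}\inf_FI^{u_0}$. The set $\bS(B\times\mathcal B_a)$ is compact and disjoint from $F$, hence at a positive distance from it. Thus \eqref{up} bounds the left-hand side of \eqref{dzu} by $-a$, which proves \eqref{dzu}.

Let $a>\sup_{u_0\in B}\inf_OI^{u_0}$. For each $u_0\in B$ there is $h\in\mathcal B_a$ with $\bS(u_0,h)\in O$. By Proposition \ref{cont} and a finite covering of $B$, we can choose these controls so that $O$ contains the ball of a fixed radius $\delta>0$ around each $\bS(u_0,h)$. Thus \eqref{low} gives \eqref{dzl}.
\end{proof}

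\begin{proof}[Proof of Corollary \ref{norm}]
The first assertion follows from (M1), with $n\ge T\vee R(B,T,a)$. For the second, let $u=\bS(u_0,h)$ with $u_0\in B$ and $h\in\mathcal B_a$. The $L^2$ norm of $u$ is conserved. By the usual regularization argument, the energy
\[
H(u)=\tfrac12\|\nabla u\|_2^2-\tfrac\lambda{2\sigma+2}\|u\|_{2\sigma+2}^{2\sigma+2}
\]
satisfies $|\frac d{dt}H(u)|\le\|\nabla V_h\|_\infty\|u\|_2\|\nabla u\|_2$. In both cases considered, the energy and the $L^2$ norm control the $H^1$ norm. Gronwall's lemma bounds $u$ in $H^1$ on $[0,T]\cap[0,\cT(u))$, uniformly in $u_0$ and $h$. Let $J$ be a compact subinterval of this set.

If $\sigma$ is subcritical and $p=2\sigma+2$, then $r(p)>2$ and $\|N(u)\|_{Y^1(J)}\le C|J|^{1-2/r(p)}\|u\|_{S^1(J)}$. With \eqref{noise} and \eqref{det}, this bounds $\|u\|_{X^1(J)}$ when $|J|$ is below a fixed length.

If $\sigma$ is critical and $\lambda=-1$, the solutions of the equation without potential are global, and their $L^m_{t,x}$ norm is bounded in terms of their $\dot H^1$ norm \cite{CKSTT,RV,Vi}. Since $\|\nabla(V_hu)\|_{L^1_tL^2_x(J)}\le C|J|^{1/2}$, (TV) and a continuity argument bound $\|u\|_{L^m_{t,x}(J)}$ when $|J|$ is below a fixed length. The subdivision in Step 1 of Proposition \ref{stab} then bounds $\|u\|_{X^1(J)}$.

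In both cases a bounded number of such intervals suffices. Hence $\cT(u)>T$ and $R(B,T,a)<\infty$.
\end{proof}

\section{Application to the blow-up time}\label{s5}

The following bound extends the estimate of \cite[Section 5]{G05} on early blow-up to noncompact sets of data, to the critical power, and to noises satisfying \eqref{H}.

\begin{prpstn}\label{blow}
Let $B\subset H^1$ and $T>0$ satisfy $R(B,T,0)<\infty$. Then $a^*=\sup\{a:R(B,T,a)<\infty\}$ is positive, and
\[
\limsup_{\eps\to0}\eps\log\sup_{u_0\in B}\PP\big(\cT(u^{\eps,u_0})\le T\big)\le-a^* .
\]
If $B$ is compact, the hypothesis means that $\cT(\bS(u_0,0))>T$ for all $u_0\in B$, and
\[
a^*=\inf\big\{\tfrac12\|h\|^2_{L^2(\R_+;\ell^2)}:\ \cT(\bS(u_0,h))\le T\text{ for some }u_0\in B\big\}.
\]
\end{prpstn}

\begin{proof}
Let $R=R(B,T,0)+1$. For $u_0\in B$ and $h\in\mathcal B_a$, put $u=\bS(u_0,h)$ and $\tau=T\wedge\inf\{t:\|u\|_{X^1_t}\ge R\}$. On $[0,\tau]$ the function $u$ solves the equation without control, up to the error $z=-i\Lambda(V_hu)$. By \eqref{noise} and \eqref{det}, $\|z\|_{X^1_\tau}\le CR\sqrt a$. For $a$ small, Proposition \ref{stab} gives $\|u-\bS(u_0,0)\|_{X^1_\tau}\le1/2$, so $\tau=T$. Hence $a^*>0$.

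Let $a<a^*$. A path with $\cT\le T$ is at infinite distance from $\cK^{u_0}(a)$ in $X^1_T$. The upper bound of Corollary \ref{norm} therefore gives the estimate.

Finally, $v\mapsto\|v\|_{X^1_T}$ is continuous on the open set $\{\cT>T\}$ of $\cE$. If $B$ is compact, Proposition \ref{cont} shows that $R(B,T,a)$ is finite if and only if $\bS(B\times\mathcal B_a)$ lies in this set. This proves the last assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az} R. Azencott, \emph{Grandes d\'eviations et applications}, \'Ecole d'\'et\'e de Saint-Flour VIII, Lecture Notes in Math. 774, Springer, 1980.

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. 121 (1999).

\bibitem{BRZ} V. Barbu, M. R\"ockner and D. Zhang, \emph{Stochastic nonlinear Schr\"odinger equations}, Nonlinear Anal. 136 (2016).

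\bibitem{dBD} A. de Bouard and A. Debussche, \emph{The stochastic nonlinear Schr\"odinger equation in $H^1$}, Stochastic Anal. Appl. 21 (2003).

\bibitem{BM} Z. Brze\'zniak and A. Millet, \emph{On the stochastic Strichartz estimates and the stochastic nonlinear Schr\"odinger equation on a compact Riemannian manifold}, Potential Anal. 41 (2014).

\bibitem{BDM} A. Budhiraja, P. Dupuis and V. Maroulas, \emph{Large deviations for infinite dimensional stochastic dynamical systems}, Ann. Probab. 36 (2008).

\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. 40 (2024); arXiv:2302.11877.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, AMS, 2003.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. 167 (2008).

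\bibitem{FQ} P. Fatheddin and Z. Qiu, \emph{Large deviations for nonlinear stochastic Schr\"odinger equation}, arXiv:1911.00064.

\bibitem{G05} E. Gautier, \emph{Uniform large deviations for the nonlinear Schr\"odinger equation with multiplicative noise}, Stochastic Process. Appl. 115 (2005), 1904--1927; arXiv:math/0412319.

\bibitem{G08} E. Gautier, \emph{Exit from a basin of attraction for stochastic weakly damped nonlinear Schr\"odinger equations}, Ann. Probab. 36 (2008); arXiv:math/0602350.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles, \'Ecole Polytechnique, 1996--1997.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).

\bibitem{K66} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966).

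\bibitem{K87} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987).

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{Ker} S. Keraani, \emph{On the defect of compactness for the Strichartz estimates of the Schr\"odinger equations}, J. Differential Equations 175 (2001).

\bibitem{KV} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity}, Evolution equations, Clay Math. Proc. 17, AMS, 2013.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).

\bibitem{MR} A. Millet and S. Roudenko, \emph{The energy-critical stochastic nonlinear Schr\"odinger equation: well-posedness and blow-up}, arXiv:2604.14852.

\bibitem{RMM} S. Roy, D. Mukherjee and M. T. Mohan, \emph{Large deviation principle for a stochastic nonlinear damped Schr\"odinger equation}, arXiv:2510.06110.

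\bibitem{RV} E. Ryckman and M. Visan, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}, Amer. J. Math. 129 (2007).

\bibitem{Sal} M. Salins, \emph{Equivalences and counterexamples between several definitions of the uniform large deviations principle}, Probab. Surv. 16 (2019); arXiv:1712.07231.

\bibitem{SvW} M. Sauerbrey and J. van Winden, \emph{The Schr\"odinger equation with fluctuating nonlinearity in the energy space}, arXiv:2609.10417.

\bibitem{TV} T. Tao and M. Visan, \emph{Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions}, Electron. J. Differential Equations (2005), no. 118; arXiv:math/0507005.

\bibitem{Vi} M. Visan, \emph{The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions}, Duke Math. J. 138 (2007).

\bibitem{Zh1} D. Zhang, \emph{Strichartz and local smoothing estimates for stochastic dispersive equations with linear multiplicative noise}, arXiv:1709.03812.

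\bibitem{Zh2} D. Zhang, \emph{Stochastic nonlinear Schr\"odinger equations in the defocusing mass and energy critical cases}, arXiv:1811.00167.

\bibitem{ZLZ} J. Zhu, W. Liu and J. Zhai, \emph{Large deviation principles for stochastic nonlinear Schr\"odinger equations driven by L\'evy noise}, arXiv:2305.05234.

\end{thebibliography}

\end{document}
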